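\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\veh}{\widehat{\varepsilon}}
\newcommand{\vph}{\widehat{\varphi}}
\newcommand{\none}{\varnothing}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A minimal set of axioms for shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gillespie and Levinson characterized shifted tableau crystals by four basic axioms and sixteen merge axioms. We show that seven of the merge axioms suffice, none of them a dual axiom, and that no six of the sixteen suffice. We also show that the Schur $Q$-expansion of the generating function can be read off without the octagon axioms and without any commutation between distant operators.
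\end{abstract}

\section{Introduction}

Stembridge \cite{Stembridge} showed that type A crystal graphs can be recognized by local conditions. A symmetric function can therefore be proved Schur-positive by defining operators on the underlying set and checking those conditions.

For Schur $Q$-functions, Gillespie, Levinson and Purbhoo \cite{GLP} constructed a graph on the set $\ShST(\lambda,n)$ of shifted semistandard tableaux, with two families of lowering operators $F_i$ and $F_i'$. Gillespie and Levinson \cite{GL} then found local conditions for it, which we recall in Section~\ref{sec:axioms}. There are four basic axioms, eight merge axioms (A1)--(A8) for two edges leaving a vertex, and eight dual merge axioms (A1$^*$)--(A8$^*$) for two edges entering a vertex.

Throughout, a \textbf{graph} is a directed graph with vertex weights in $\mathbb Z_{\ge0}^n$ and edge labels $1',1,\dots,(n-1)',n-1$.

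\begin{theorem}[Gillespie--Levinson]\label{thm:GL}
The graphs $\ShST(\lambda,n)$ satisfy the basic axioms and all sixteen merge axioms. Conversely, every finite connected graph satisfying these axioms is isomorphic to $\ShST(\lambda,n)$ for a strict partition $\lambda$.
\end{theorem}

Later work has studied symmetries of these graphs \cite{Rodrigues} and other crystals for Schur $P$- and $Q$-functions \cite{GHPS,MT}, but to our knowledge the list of axioms has not been shortened. We determine how short it can be made. Most merge axioms say that a relation holds if and only if a numerical condition does. By the \textbf{forward part} of an axiom we mean the implication from the condition to the relation.

\begin{theorem}\label{thm:main}
Let $G$ be a graph, not assumed finite, satisfying (B1), (K), (B3), the downward half of (B2), and the forward parts of
\[
\mathrm{(A1),\ (A3),\ (A4),\ (A5),\ (A6),\ (A7),\ (A8)}.
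\]
Then every connected component of $G$ is isomorphic to $\ShST(\lambda,n)$, where the strict partition $\lambda$ is the weight of its unique maximal element.
\end{theorem}

Thus no relation has to be checked at a pair of incoming edges. The number seven is optimal.

\begin{theorem}\label{thm:sharp}
Divide the sixteen merge axioms into the seven classes
\begin{gather*}
\{\mathrm{A1,A1^*}\},\quad \{\mathrm{A2,A5,A2^*,A5^*}\},\quad \{\mathrm{A3,A4^*}\},\quad \{\mathrm{A4,A3^*}\},\\
\{\mathrm{A6,A6^*}\},\quad \{\mathrm{A7,A7^*}\},\quad \{\mathrm{A8,A8^*}\}.
\end{gather*}
For each class there is a finite connected graph with $n=3$ that satisfies the basic axioms and every merge axiom outside the class, but has two maximal elements.
\end{theorem}

The octagon axioms (A7) and (A8) are therefore needed to identify the graph. They are not needed for positivity. Write $\ell(\gamma)$ for the number of nonzero entries of a weight $\gamma$.

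\begin{theorem}\label{thm:positivity}
Let $G$ be a finite graph satisfying (B1), (K), (B3), the square axioms (A1), (A3)--(A6), and their duals. In place of (B2), assume only that $\ve_j$ is unchanged along $i$- and $i'$-edges when $|i-j|>1$. Then
\[
\sum_{v\in G}2^{\ell(\wt(v))}x^{\wt(v)}=\sum_{g\ \mathrm{maximal}}Q_{\wt(g)}(x_1,\dots,x_n).
\]
\end{theorem}

We do not decide whether every list that meets all seven classes characterizes the crystals, nor whether the dual axioms can be dropped from Theorem~\ref{thm:positivity}.

\begin{remark}
The closest precedent we know is in type $A_2$. Danilov, Karzanov and Koshevoy \cite[Remarks 1--3]{DKK} showed that the dual octagon relation is redundant when both families of square relations are assumed. They also considered covering graphs, and described the graphs that satisfy only the square relations. Coverings appear for dual equivalence graphs as well \cite{Roberts}. Our division of edges into two types follows \cite{Stembridge,DKK}, and induction on the level is the method of \cite{Stembridge,GL}. Parts (b) and (c) of Lemma~\ref{lem:primed} correspond to Lemmas 4.4 and 4.2 of \cite{GL}, whose proofs use the dual axioms. The argument by regress in part (a) is adapted from the proof of the latter.
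\end{remark}

Sections~\ref{sec:background} and~\ref{sec:axioms} recall the operators and the axioms. Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:positivity} are proved in Sections~\ref{sec:unique}, \ref{sec:sharp} and~\ref{sec:positivity} respectively.

\section{Background}\label{sec:background}

The material in this section is from \cite{GLP,GL}.

\subsection{Shifted tableaux}

An element of $\ShST(\lambda,n)$ is a filling of the shifted diagram of $\lambda$ by the letters $1'<1<\dots<n'<n$. Rows and columns weakly increase, no primed letter repeats in a row, and no unprimed letter repeats in a column. The \textbf{reading word} lists the rows from bottom to top. The first letter from $\{i,i'\}$ in this word may be primed or not; the choices give the \textbf{representatives} of the tableau, and in the \textbf{canonical form} these letters are all unprimed. We display tableaux row by row, as in $112'/22/3$.

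The graph $\ShST(\lambda,n)$ is connected. It has a unique maximal element, of weight $\lambda$, and a unique minimal element, of the reversed weight. Moreover $\sum_T2^{\ell(\wt(T))}x^{\wt(T)}=Q_\lambda(x_1,\dots,x_n)$.

\subsection{The lowering operators}

The operator $F_i'$ changes the last $i$ to $(i+1)'$, provided that in some representative no $(i+1)'$ follows it. We describe $F_i$ for $i=2$; the other cases are obtained by shifting the letters.

The subword in $2',2,3',3$ defines a \textbf{walk} from the origin. On the axes, $2$ and $2'$ step east, and $3$ and $3'$ step north. Elsewhere $2,2',3,3'$ step south, east, north and west respectively. The walk ends at $(\vp_2,\ve_2)$, in the notation of Section~\ref{sec:axioms}. A substring of a representative is \textbf{critical} if it appears in the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Type & Substring & Starting point & Replacement\\ \hline
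1F & $2(2')^*3'$ & $y=0$, or $y=1$ and $x\ge1$ & $3'(2')^*3$\\
2F & $2(3)^*2'$ & $x=0$, or $x=1$ and $y\ge1$ & $3'(3)^*2$\\
3F & $2$ & $y=0$ & $3$\\
4F & $2'$ & $x=0$ & $3'$\\
5F & $2$ or $3'$ & $x=1$ and $y\ge1$ & none\\ \hline
\end{tabular}
\end{center}
The operator $F_2$ replaces the critical substring that starts last, taking the longest in case of a tie. It is undefined if this substring has type 5F or if there is none.

For $T\in\ShST(\lambda,3)$, the operators $F_1,F_1'$ alter only the letters $1,2',2$ of the first row, and $\ve_1(T)$ is the number of letters $2',2$ in that row.

\section{The axioms}\label{sec:axioms}

We restate the axioms of \cite{GL} in terminology suited to our proofs. Edges labeled $i$ or $i'$ have \textbf{color} $i$. The operators $f_i,f_i'$ follow these edges, $e_i,e_i'$ are their inverses, and $\none$ means undefined.

\subsection{Basic structure axioms}

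An \textbf{$i$-string} is a connected component of the edges of color $i$.

\begin{itemize}
\item[(B1)] Every $i$-string is collapsed or separated. A \textbf{collapsed} string is a path, possibly a single vertex, in which each step is both an $i$-edge and an $i'$-edge. A \textbf{separated} string consists of two paths of $i$-edges, $u_0\to\dots\to u_k$ and $v_0\to\dots\to v_k$ with $k\ge0$, and $i'$-edges $u_j\to v_j$. A vertex is the top of a collapsed string if and only if $\wt_{i+1}=0$, and the bottom of one if and only if $\wt_i=0$.
\end{itemize}
We call the vertices $u_j$ \textbf{$i$-upper}, the vertices $v_j$ \textbf{$i$-lower}, and both kinds \textbf{$i$-separated}. All other vertices are \textbf{$i$-collapsed}. Let $\ve_i,\vp_i$ be the distances to the top and bottom of the string, and let $\veh_i,\vph_i$ count how often $e_i,f_i$ can be applied. Thus $\veh_i=\ve_i-1$ at lower vertices and $\vph_i=\vp_i-1$ at upper vertices, and otherwise the hats make no difference.
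\begin{itemize}
\item[(K)] An edge of color $i$ lowers $\wt_i$ by one and raises $\wt_{i+1}$ by one, fixing the other entries. Also $\vp_i-\ve_i=\wt_i-\wt_{i+1}$.
\item[(B2)] If $|i-j|>1$, two edges of colors $i,j$ leaving a vertex extend to a commuting square (the \textbf{downward half}), and so do two such edges entering a vertex.
\item[(B3)] If $|i-j|=1$, an edge of color $i$ either raises $\vp_j$ by one and fixes $\ve_j$, or lowers $\ve_j$ by one and fixes $\vp_j$.
\end{itemize}

When $n=3$, we call an edge \textbf{lengthening} in the first case of (B3) and \textbf{shortening} in the second. Let $(\mu_1,\mu_2)$ be the entries $(\wt_1,\wt_2)$ at the top of the $1$-string through a vertex, and $(\nu_1,\nu_2)$ the entries $(\wt_2,\wt_3)$ at the top of its $2$-string. The strings are collapsed exactly when $\mu_2=0$ and $\nu_2=0$ respectively. An edge of color $2$ lowers $\mu_1$ if it is shortening and $\mu_2$ if it is lengthening. An edge of color $1$ raises $\nu_1$ if it is lengthening and $\nu_2$ if it is shortening. We use these facts and the following consequences freely.
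\begin{itemize}
\item Two directed paths with the same ends contain equally many shortening edges of each color. In particular, the two edges of one color in a square have the same type.
\item The property of being $2$-separated passes down edges of color $1$. The property of being $1$-separated passes up edges of color $2$.
\item An $i$-separated vertex has $\wt_i,\wt_{i+1}>0$. If $\wt_i(v)>0$ and $f_i'v=\none$, then $v$ is $i$-lower.
\end{itemize}

\subsection{Merge axioms}

These are imposed on each pair of colors $i,i+1$, which we rename $1,2$. An asserted equality includes the assertion that both sides are defined.
\begin{itemize}
\item[(A1)] If $f_1'w,f_2'w$ are defined, then $f_1'f_2'w=f_2'f_1'w$.
\item[(A2)] If $f_1'w,f_2'w$ are defined, then $f_2f_1'w=f_1f_2'w\ne f_1'f_2'w$ if and only if both primed edges are lengthening, $\vp_2(w)=1$ and $\vph_2(w)=0$.
\item[(A3)] If $f_1'w,f_2w$ are defined and $w$ is not collapsed in both colors, then $f_1'f_2w=f_2f_1'w$.
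\item[(A4)] If $f_1w,f_2'w$ are defined, then $f_1f_2'w=f_2'f_1w$ if and only if $\veh_1(w)>0$.
\end{itemize}
In the remaining axioms $w$ is $1$-lower, and the edges $w\to f_1w$ and $w\to f_2w$ exist.
\begin{itemize}
\item[(A5)] $f_1'f_2w=f_2'f_1w$ if and only if both edges are shortening.
\item[(A6)] $f_1f_2w=f_2f_1w$ if and only if exactly one edge is shortening.
\item[(A7)] $f_1'f_2^2f_1w=f_2f_1'f_1f_2w$ and $f_1f_2w\ne f_2f_1w$ if and only if both edges are lengthening and $f_2w$ is not $1$-lower.
\item[(A8)] $f_1f_2^2f_1w=f_2f_1^2f_2w$ and $f_1f_2w\ne f_2f_1w$ if and only if both edges are lengthening and $\vph_1(f_2w)\ge2$.
\end{itemize}
At least one of these four conditions always holds: if both edges are lengthening and $f_2w$ is $1$-lower, then $\vph_1(f_2w)=\vp_1(w)+1\ge2$.

\subsection{Dual axioms}

For $n=3$, the \textbf{dual} of a graph is obtained by reversing the edges, exchanging the two colors and reversing the weights. This exchanges upper with lower and lengthening with shortening. Axiom (A$k^*$) says that (A$k$) holds in the dual. We will use the following consequences.
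\begin{itemize}
\item[(A1$^*$)] If $e_1'z,e_2'z$ are defined, then $e_1'e_2'z=e_2'e_1'z$.
\item[(A2$^*$)] If in addition both primed edges are shortening, $\ve_1(z)=1$ and $\veh_1(z)=0$, then $e_2e_1'z=e_1e_2'z$.
\item[(A3$^*$)] If $e_1z,e_2'z$ are defined and $z$ is not collapsed in both colors, then $e_1e_2'z=e_2'e_1z$.
\item[(A4$^*$)] If $e_1'z,e_2z$ are defined, then $e_1'e_2z=e_2e_1'z$ if and only if $\vph_2(z)>0$.
\item[(A5$^*$)] If $z$ is $2$-upper, and $e_1z\to z$ and $e_2z\to z$ are lengthening, then $e_2'e_1z=e_1'e_2z$.
\item[(A6$^*$)] If $z$ is $2$-upper, both of these edges exist and exactly one is lengthening, then $e_1e_2z=e_2e_1z$.
\end{itemize}

\section{Unique characterization by seven axioms}\label{sec:unique}

Until Section~\ref{subsec:general}, $G$ is a connected graph with $n=3$ satisfying the hypotheses of Theorem~\ref{thm:main}. The \textbf{level} of a vertex is $2\wt_1+\wt_2$. Every edge lowers the level by one. The sum of the entries of the weight is constant, so only finitely many levels occur, and any statement that fails has a highest counterexample.

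\subsection{Preliminary lemmas}

By (A1) and (A3), the domain of $f_1'$ is closed under following edges of color $2$. Hence \emph{an edge of color $2$ that ends at a $1$-lower vertex also starts at one}.

\begin{lemma}\label{lem:lower}
If $t$ is $1$-lower and $\vph_2(t)\ge2$, then $e_1'f_2t$ is defined.
\end{lemma}

\begin{proof}
Let $t'=e_1't$, so that $\vp_2(t')\ge1$. If $f_2t'=\none$, then $t'$ is $2$-upper with $\vp_2(t')=1$. By (A1), $t$ is then $2$-upper, and $\vp_2(t)\le2$ contradicts $\vph_2(t)\ge2$. So $f_2t'$ is defined, and (A3) gives $f_1'f_2t'=f_2t$.
\end{proof}

\begin{lemma}\label{lem:primed}
Let $v\to v'$ be a $1'$-edge.
\begin{itemize}
\item[(a)] If $v$ is $2$-lower, then so is $v'$.
\item[(b)] If the edge is shortening, then $\vph_2(v')=0$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] If $w$ is $1$-lower and $2$-upper, and $\vp_2(w)=1$, then $\veh_1(w)>0$.
\end{itemize}
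The octagon axioms are used only for (b), and only when $v$ is $1$-collapsed.
\end{lemma}

\begin{proof}
\textbf{Step 1: Part (a) for $1$-separated $v$.} In any counterexample to (a), $v'$ is $2$-upper. Put $t=e_2'v$. Then $f_1't=\none$, since otherwise (A1) would make $e_2'v'$ defined. So $t$ is $1$-lower.

Now take a highest counterexample with $v$ $1$-separated, hence $1$-upper. The edge $e_1't\to t$ is not a counterexample, so $e_1't$ is not $2$-lower, and $f_2'e_1't$ is defined. By (A1), $f_1'f_2'e_1't=v$, which is impossible since $v$ is $1$-upper.

The last argument now applies to every $1$-lower vertex $t$, and shows that
\begin{equation}\label{eq:primed}
f_2't\ne\none\quad\Longrightarrow\quad f_1'f_2'e_1't=f_2't.
\end{equation}

\textbf{Step 2: Part (b) for $1$-separated $v$.} In any counterexample to (b), $v'$ is $2$-separated and $\vp_2(v)=\vp_2(v')\ge1$. If $v$ were $2$-collapsed, then by (A1) we could apply $f_2'$ to $v'$ a total of $\vp_2(v')$ times, forcing $\vph_2(v')=0$. So $v$ is $2$-separated. If $v$ is $2$-upper, so is $v'$, by (A1). If $v$ is $2$-lower, then by (A3) we can apply $f_2$ to $v'$ a total of $\vp_2(v')$ times, so $v'$ is $2$-lower. In both cases
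\begin{equation}\label{eq:hat}
v\text{ is $2$-separated},\qquad \vph_2(v)=\vph_2(v')\ge1,\qquad \veh_2(v)=\veh_2(v')+1.
\end{equation}
Put $t=e_2v$. If $f_1't$ is defined, then by (A3) the edge $t\to f_1't$ is a higher counterexample, and $t$ is $1$-separated if $v$ is. Otherwise $t$ is $1$-lower, and Lemma~\ref{lem:lower} shows that $e_1'v$ is defined, so $v$ is $1$-collapsed. Hence there is no counterexample with $v$ $1$-separated.

\textbf{Step 3: Part (c).} Suppose that $\veh_1(w)=0$, so $x=e_1'w$ is the top of its $1$-string. By \eqref{eq:primed}, $f_2'x$ is defined. Thus $\vp_2(x)=1$ and $x\to w$ is shortening, whence $\ve_2(x)\ge1$. Since $f_2w=\none$, (A3) gives $f_2x=\none$. So $x$ is $2$-upper, and $s=e_2x$ exists, with $\vp_2(s)=2$.

If $f_1's$ were defined, then by (A3) the edge $s\to f_1's=e_2w$ would contradict Step 2. So $s$ is $1$-lower. As $\ve_1(x)=0<\ve_1(s)$, the edge $s\to x$ is shortening, and $\vp_1(s)=\vp_1(x)\ge1$. If $s\to f_1s$ is also shortening, (A5) gives $w=f_2'f_1s$, although $w$ is $2$-upper. Otherwise $\vp_2(f_1s)=3$, and (A6) gives $f_2f_1s=f_1x$. By Lemma~\ref{lem:lower}, $e_1'f_1x$ is defined, although $f_1x$ is $1$-upper.

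\textbf{Step 4: Part (a) for $1$-collapsed $v$.} We first note:
\begin{quote}
$(*)$ If $u$ is $1$-collapsed and $2$-lower, and $\wt_2(u)=1$, then $e_2'u$ is not $1$-lower.
\end{quote}
Indeed, $\vp_2(u)=\wt_2(u)-\nu_2=0$. If $e_2'u$ were $1$-lower, the edge $e_2'u\to u$ would be lengthening, so $\ve_1(e_2'u)=\ve_1(u)=1$, contrary to (c).

Take a counterexample, with $t=e_2'v$ as in Step 1. By $(*)$, $\wt_2(v)\ge2$, so $v_1=e_1'v$ and $v_2=e_1'v_1$ exist. By \eqref{eq:primed}, the $1$-upper vertex $t_1=e_1't$ satisfies $f_2't_1=v_1$. By (A1), $f_2'v_2=\none$, because $f_2'v=\none$. Since $\ve_2(v_2)\ge\ve_2(v)\ge1$, it follows that $t_2=e_2'v_2$ exists.

If $f_1't_2$ were defined, it would equal $t_1$ by (A1), which is impossible. So $t_2$ is $1$-lower, with $\vp_1(t_2)=\vp_1(v_2)-1>0$. As $f_1t_2$ is $1$-lower, it is not $t_1$, so (A4) forces $\veh_1(t_2)=0$. Then $\wt_2(v_2)=\ve_1(v_2)=\ve_1(t_2)=1$, and $v_2$ is $2$-lower. This contradicts $(*)$.

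\textbf{Step 5: Part (b) for $1$-collapsed $v$.} Take a highest counterexample. By Step 2, $t=e_2v$ is $1$-lower and $\vph_2(t)\ge2$. The edge $t\to v$ is lengthening, so $\ve_1(t)=\wt_2(v)=\vp_2(v)+\nu_2\ge2$. Put $s=e_1t$; then $\vp_2(s)\ge1$.

If $f_2s=\none$, then $s$ is $2$-upper with $\vp_2(s)=1$. By (c) and (A4), $t$ is $2$-upper, and $\vp_2(t)\le2$ contradicts $\vph_2(t)\ge2$. So $f_2s$ is defined, and we consider the two unprimed edges leaving $s$.

If both are shortening, (A5) shows that $t$ is $2$-upper and $f_2s$ is $1$-upper. Then $\vp_2(s)=\vp_2(t)\ge3$, contradicting Lemma~\ref{lem:lower}.

If exactly one is shortening, (A6) gives a square with bottom $v$. Since $t\to v$ is lengthening, $f_2s\to v$ is shortening. This edge lies in a collapsed string, so it is a $1'$-edge and a higher counterexample.

If both are lengthening, then $f_2s$ is $1$-collapsed and (A8) applies. Using (A3) at $v$, we get
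\[
f_2f_1^2f_2s=f_1f_2v=f_2f_1v.
\]
Cancelling gives $f_1f_2s=v=f_2f_1s$, contrary to the inequality in (A8).
\end{proof}

\begin{lemma}\label{lem:bottom}
\begin{itemize}
\item[(a)] If $h$ is minimal and $1$-lower, and $\veh_1(h)>0$, then $e_2'e_1h=e_1e_2'h\neq\none$.
\item[(b)] If $w$ is $1$-lower and $2$-lower, and $w\to f_1w$ and $w\to f_2w$ are shortening edges, then $\veh_1(w)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Any $1$-lower vertex $y$ with $\vp_2(y)=0$ is $2$-lower. Then $e_2'y$ is $1$-lower, and has $\veh_1>0$ by Lemma~\ref{lem:primed}(c). So by (A4),
\begin{equation}\label{eq:rail}
\vp_1(e_2'y)>0\quad\Longrightarrow\quad f_1e_2'y=e_2'f_1y.
\end{equation}
Put $y=e_1h$ and $t=e_2'y$. It suffices to rule out $\vp_1(t)=0$, so assume this. Then $\ve_1(y)=\ve_1(t)\ge2$, so $y_1=e_1y$ exists. Put $t_1=e_2'y_1$. As $\vp_1(y_1)=2$, we have $\vp_1(t_1)>0$, and \eqref{eq:rail} gives $f_1t_1=t$.

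The edges $y_1\to y\to h$ are shortening and $\ve_2(h)\ge1$. So $u=e_2y$ and $u_1=e_2y_1$ exist. They are lower in both colors, and $\vp_1(u_1)\ge1$. The relations (A5), (A7), (A8) at $u_1$ would involve $f_1'y_1$, $f_1'y$, $f_2h$ respectively, all of which are undefined. Hence (A6) applies, and $f_1u_1=u$.

Let $u_0=e_2'u$, so that $f_2u_0=t$ and $\vp_2(u_0)=2$. Since $\vp_1(t)=0$, the edge $u_0\to t$ is shortening. Thus $u_0$ is $1$-lower with $\vp_1(u_0)=0$ and $\ve_1(u_0)\ge3$. Let $v=e_1u_0$. Then $\veh_1(v)>0$ and $\vp_2(v)\ge1$.

Suppose that $f_2'v$ is defined. By (A4) it equals $u_1$, so $f_2v=t_1$. Now $\vp_2(v)=2=\vp_2(u_0)$ and $\vp_1(v)=1=\vp_1(t_1)$, so both unprimed edges leaving $v$ are shortening. But (A5) fails, because $t_1$ is $1$-lower.

So $v$ is $2$-lower and $f_2v$ is defined. Neither octagon relation holds at $v$, as $f_2^2u_0=f_2t=\none$. Relation (A6) would give $f_2v=t_1$, which is $2$-upper. So (A5) applies, and $f_2v\to u$ is a shortening $1'$-edge. Since $\vph_2(u)=1$, this contradicts Lemma~\ref{lem:primed}(b).

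(b) Suppose that $\veh_1(w)>0$. Put $x=f_1w$ and $y=f_2w$, so that $f_2'x=f_1'y=:h$ by (A5). Then $x$ is $2$-upper and $y$ is $1$-upper, and Lemma~\ref{lem:lower} gives $\vp_2(w)=1$. The vertex $t=e_2'w$ is $1$-lower with $\veh_1(t)>0$. If $f_1t$ were defined, (A4) would give $f_2'f_1t=x$. So $\vp_1(t)=0$ and $\vp_1(w)=1$. It follows that $h$ is minimal and $1$-lower, with $\ve_1(h)=\ve_1(w)\ge2$. By (a), $w=e_1e_2'h=e_2'e_1h$, so $w$ is not $2$-lower.
\end{proof}

\subsection{The operator $F_2$ on three-letter tableaux}

Let $T\in\ShST(\lambda,3)$ be in canonical form. It is $1$-lower exactly when it contains a $2'$, and its second row contains $\mu_2$ letters $2$. Put $m=\ve_1(T)$ and $d=\mu_2-\lambda_3\geq0$. Let $k$ and $q$ count the letters $3',3$ in the first and second rows, and let $r\in\{0,1\}$ count the letters $3'$ in the first row. Define
\[
\sigma(T)=m-1+r-q.
\]
Call $T$ \textbf{regular} if $m>0$ and either $T$ is $1$-lower or $d=0$.

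\begin{lemma}\label{lem:tableau}
Let $T$ be regular.
\begin{itemize}
\item[(i)] An edge of color $1$ leaving $T$ ends at a regular tableau and raises $\sigma$ by one. It is lengthening if and only if $\sigma(T)\ge0$.
\item[(ii)] If $m\ge2$ and $\sigma(T)\ge1$, then $F_2$ acts at the last $2$ of the first row, by $2\mapsto3$ or $23'\mapsto3'3$. This edge is shortening and lowers $\sigma$ by one.
\item[(iii)] Suppose that $\sigma(T)\le0$ and $q>0$; the latter is automatic if $m\ge2$ or $\sigma(T)<0$. If $d>0$, then $F_2T$ is defined, and the edge is lengthening and lowers $\sigma$ by one. If $d=0$ and $m\ge2$, then $F_2T=\none$.
\item[(iv)] If $T$ is $1$-lower, $F_2T\ne\none$ and $\ve_1(F_2T)>0$, then $F_2T$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
After the two lower rows, the walk is at $(d,q)$. (If $d=0<\lambda_3$, the second row contains a $3'$ by semistandardness.) By regularity, the first letter $2'$ or $2$ of the first row steps east. The other $m-1$ step south until they reach the $x$-axis, and then east. A following $3'$ steps north if it starts on the axis and west otherwise. Hence
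\[
\ve_2(T)=k+\max(0,-\sigma(T)).
\]
Edges of color $1$ raise $m$ and fix $d,k,q,r$, which proves (i).

In (ii), the last $2$ starts at height at most $r$, with $x\ge1$. It is of type 3F if $r=0$, and begins a substring of type 1F if $r=1$. No critical substring starts later.

In (iii), each of the last $m-1$ letters $2$ starts on the line $x=d+1$ at height at least $r+1$. A $3'$ in the first row starts on this line at positive height. If $d=0$ and $m\ge2$, the last critical substring therefore has type 5F. If $d>0$, no critical substring starts after the last $2$ of the second row. That letter starts either on the $x$-axis or at $(1,1)$, and in the latter case it is followed by $3'$ or by $3^q2'$. So it begins a substring of type 3F, 1F or 2F, and is replaced by $3$ or $3'$. This raises $q$ and fixes $m$ and $r$.

For (iv), suppose that $F_2T$ is not $1$-lower. Either its second row contains no $2$, or the $2'$ of $T$ was altered by a substring of type 2F or 4F. Type 4F requires $d=0$. Type 2F requires $d=1$ and removes a $2$ from the second row. In every case $F_2T$ has $d=0$.
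\end{proof}

\subsection{The proof for two colors}

\begin{proposition}\label{prop:rank2}
The graph $G$ is isomorphic to $\ShST(\lambda,3)$ for some $\lambda$.
\end{proposition}

\begin{proof}
By (K) and (B1), the weight of a minimal vertex of $G$ is the reverse of a strict partition $\lambda$. Let $B$ be the disjoint union of the corresponding graphs $\ShST(\lambda,3)$, one for each minimal vertex. By Theorem~\ref{thm:GL}, all sixteen merge axioms hold in $B$, as do the lemmas above. We construct an isomorphism $G\cong B$ level by level from the bottom. Since $G$ is connected, this proves the proposition.

\textbf{Step 1: Setup.} Suppose that $G$ and $B$ have been identified below level $L$. The string statistics of a vertex depend only on its weight and the edges below it, so they agree there. By (B1), the same data determine how each string continues to level $L$. So for each color $i$ there is a bijection between the level $L$ vertices of $G$ and of $B$ with $\vp_i>0$, matching vertices that have the same images under $f_i$ and $f_i'$. For $w$ in either graph, write $w^{(i)}$ for its partner in the other. It has the same weight and $i$-statistics as $w$.

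Minimal vertices are already matched. It therefore suffices to prove that every level $L$ vertex $w$ of either graph with $\vp_1(w),\vp_2(w)>0$ is \textbf{intact}, meaning that $w^{(1)}=w^{(2)}$. Note that if a partner of $w$ has $\vp_1,\vp_2>0$ and is intact, then $w$ is intact.

\textbf{Step 2: Vertices at which $f_1'$ is defined.} Put $x=f_1'w$, and first let $w\in G$. If $f_2'w$ is defined, then (A1) in $G$ and (A1$^*$) in $B$ show that $w$ is intact. Otherwise $w$ is $2$-lower, and (A3) gives a square with bottom $z=f_2x$. By Lemma~\ref{lem:primed}(a,b), $x$ is $2$-lower and $w\to x$ is lengthening. Thus $\vph_2(z)=\vp_2(w)>0$, and (A4$^*$) in $B$ shows that $w$ is intact.

Now let $w\in B$. If $\vp_2(w^{(1)})>0$, then $w^{(1)}$ is intact and we are done. Otherwise $w^{(1)}$ is $2$-lower, since $\wt_2(w)>0$. By Lemma~\ref{lem:primed}(a), $x$ is $2$-lower. Applying (B3) in both graphs gives $\vp_2(x)=\vp_2(w)=1$. So $w\to x$ is a shortening edge of $B$ with $\vph_2(x)=1$, contrary to Lemma~\ref{lem:primed}(b).

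All remaining vertices are $1$-lower. In Steps 3--5 we take $w\in G$ and put $x=f_1w$.

\textbf{Step 3: Axioms (A4) and (A5).} Suppose that $y=f_2'w$ is defined and $\veh_1(w)>0$. Then (A4) gives $z=f_2'x=f_1y$. If $z$ were $1$-collapsed, \eqref{eq:primed} would give $f_2'e_1'x=e_1'z=y$, so $w=e_1'x$ would be $1$-upper. Hence (A3$^*$) applies at $z$ in $B$, and $w$ is intact.

From now on, assume that $f_2'w=\none$ or $\veh_1(w)=0$. By Lemma~\ref{lem:primed}(c), $y=f_2w$ is defined. If $w\to x$ and $w\to y$ are both shortening, then $\veh_1(w)=0$ by Lemma~\ref{lem:bottom}(b). Axiom (A5) gives a $1$-lower vertex $z=f_2'x=f_1'y$ with $\ve_1(z)=1$, and both primed edges into $z$ are shortening. By (A2$^*$) in $B$, $w$ is intact.

In the next two steps we regard the vertices below level $L$ as tableaux. Thus $x$ is regular with $\ve_1(x)\ge2$, and $w^{(1)}=E_1x$ is regular with $\sigma(w^{(1)})=\sigma(x)-1$. The labels (i)--(iv) refer to Lemma~\ref{lem:tableau}.

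\textbf{Step 4: Axiom (A6).} Suppose that exactly one of $w\to x$, $w\to y$ is shortening, so $z=f_2x=f_1y$ exists.

If $\sigma(x)\le0$, then $d>0$ by (iii). By (i) and (iii), $w^{(1)}$ has a shortening $1$-edge and a lengthening $2$-edge.

If $\sigma(x)\ge1$, then $x\to z$ is shortening by (ii), so $y\to z$ is lengthening. Here $z$ and $y$ are $1$-lower, and $\sigma(y)=\sigma(x)-2$. By (i), $\sigma(x)\ge2$. Also $\ve_1(w)=\ve_1(y)+1\ge2$. By (i) and (ii), $w^{(1)}$ has a lengthening $1$-edge and a shortening $2$-edge.

In both cases (A6) in $B$ gives $F_1F_2w^{(1)}=z$. Hence $F_2w^{(1)}=y$, and $w$ is intact.

\textbf{Step 5: The octagons.} Suppose that $w\to x$ and $w\to y$ are lengthening. One of (A7), (A8) applies; fix such an axiom. It gives two paths
\[
w\to x\to f_2x\to f_2^2x\to z,\qquad w\to y\to f_1y\to y_2\to z.
\]
The vertex $w^{(2)}$ is $1$-lower, for otherwise it would be intact by Step 2 and $f_1'w$ would be defined. By (iv), $y$ is regular.

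As $w\to x$ is lengthening, so is one of the two edges from $y$ to $y_2$. By (i), $\sigma(y_2)\ge1$, and by (ii), $y_2\to z$ is shortening. Hence exactly one of the edges $x\to f_2x\to f_2^2x$ is shortening. If $\sigma(x)\le0$, then (iii) and (iv) would make both lengthening. So $\sigma(x)\ge1$. Thus $x\to f_2x$ is shortening, $f_2x\to f_2^2x$ is lengthening, and $w^{(1)}\to x$ is lengthening by (i).

By (ii), $f_2x$ is obtained from $w^{(1)}$ by deleting a $1$ from the first row and appending a $3$ to that row. The operator $F_2$ makes the same change in both tableaux. Indeed, if $w^{(1)}$ contains a $3$ or $3'$, the appended letter lies in no critical substring. If not, both tableaux are $2$-collapsed and $F_2=F_2'$ changes the last unprimed $2$.

Consequently $\tilde y=F_2w^{(1)}$ is defined, $w^{(1)}\to\tilde y$ is lengthening, $\tilde y$ is $1$-lower if and only if $f_2^2x$ is, and $\vph_1(\tilde y)=\vph_1(f_2^2x)+1$. If our axiom is (A7), then $f_1'f_2^2x$ is defined, so $\tilde y$ is not $1$-lower. If it is (A8), then $f_1f_2^2x$ is defined, so $\vph_1(\tilde y)\ge2$. Either way the same axiom applies at $w^{(1)}$ in $B$, and its path through $x$ ends at $z$. Since the operators are injective, $\tilde y=y$, and $w$ is intact.

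\textbf{Step 6: The $1$-lower vertices of $B$.} Suppose that such a vertex $w$ is not intact. By Steps 2--5, $\vp_2(w^{(1)})=\vp_1(w^{(2)})=0$. Applying (B3) in both graphs, we find that $\vp_1(w)=\vp_2(w)=1$ and that all edges leaving $w$ are shortening.

If $\ve_1(w)=1$, then $\wt_1(w)=\wt_2(w)>0$. The $1$-string through $w^{(2)}$ is then a single vertex, contrary to (B1). So $\veh_1(w)>0$. By Lemma~\ref{lem:bottom}(b), $f_2'w$ is defined, and (A4) gives $h=f_1f_2'w=f_2'f_1w$. This vertex is minimal and $1$-lower, and $\ve_1(h)=\ve_1(w)\ge2$. Lemma~\ref{lem:bottom}(a), applied in $G$, gives $w^{(2)}=e_2'e_1h=e_1e_2'h=w^{(1)}$, a contradiction.
\end{proof}

\subsection{The general case}\label{subsec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rank2}, every component on two adjacent colors is a tableau crystal. So all sixteen merge axioms hold.

Next we recover (B2). Let $|i-j|>1$. An edge of color $j$ fixes $\wt_i$ and $\wt_{i+1}$, and carries each path of color $i$ from its source to such a path from its target. So $\vp_i$ and $\ve_i$ weakly increase along it, and the same holds with $i,j$ exchanged. In a component on the colors $i,j$, choose $h$ with $\vp_i(h)=\vp_j(h)=0$. Let $h'$ be the top of the $i$-string through $h$, and $g$ the top of the $j$-string through $h'$. Then $\vp_j(h')=\ve_i(g)=0$, so the strings through $g$ have the same lengths as those through $h$.

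Downward commutation gives an edge-preserving map from the product of the two strings through $g$ into $G$, taking the bottom to $h$. String lengths weakly increase along paths from $g$ to $h$, so they are constant on the image. Hence each string of the product maps isomorphically onto a string of $G$. The image is thus the whole component, and (B2) holds there.

Finally, any two edges leaving a vertex can now be extended to directed paths with a common end. Directed paths in a component have bounded length, so by Newman's lemma \cite{Newman} the component has a unique minimal element. Since degrees are bounded, the component is finite, and Theorem~\ref{thm:GL} applies.
\end{proof}

\section{Seven axioms are necessary}\label{sec:sharp}

A \textbf{cycle} is a pair of directed paths with the same top and bottom. Read from the top, the cycles asserted by the merge axioms have the following shapes.
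\[
\begin{array}{ll@{\qquad}ll}
\mathrm{A1,A1^*}: & f_2'f_1'=f_1'f_2' & \mathrm{A6,A6^*}: & f_2f_1=f_1f_2\\
\mathrm{A2,A5^*}: & f_2f_1'=f_1f_2' & \mathrm{A7}: & f_1'f_2^2f_1=f_2f_1'f_1f_2\\
\mathrm{A5,A2^*}: & f_2'f_1=f_1'f_2 & \mathrm{A7^*}: & f_1f_2f_2'f_1=f_2f_1^2f_2'\\
\mathrm{A3,A4^*}: & f_2f_1'=f_1'f_2 & \mathrm{A8,A8^*}: & f_1f_2^2f_1=f_2f_1^2f_2\\
\mathrm{A4,A3^*}: & f_2'f_1=f_1f_2' & &
\end{array}
\]
We call these \textbf{merge cycles}, and call the cycles $f_if_i'=f_i'f_i$ \textbf{string squares}.

Let $B=\ShST(\lambda,3)$ with $\lambda_3=1$, so that all strings are separated. For a set $E$ of edges, let $B_E$ be the double cover of $B$ in which exactly the edges of $E$ change sheets. A cycle is \textbf{even} or \textbf{odd} according to the number of its edges in $E$.

\begin{lemma}\label{lem:cover}
Suppose that all string squares are even, and that no odd square of shape (A6) forms the top or bottom half of an octagon-shaped merge cycle. Then $B_E$ satisfies the basic axioms, and it satisfies each merge axiom whose asserted cycles in $B$ are all even. If some cycle is odd, then $B_E$ is connected and has two maximal elements.
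\end{lemma}

\begin{proof}
Each string lifts to two copies of itself, so the statistics and the basic axioms lift. Even cycles and inequalities lift, which gives the forward parts. For the converse implications, a relation in $B_E$ projects to a relation in $B$. The inequalities in (A2), (A2$^*$) are automatic for separated strings. The inequality in an octagon axiom projects as well, unless the square in question closes in $B$ and is odd, which we have excluded. Finally, an odd cycle connects the two lifts of a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For each class we give $\lambda$ and $E$ to which Lemma~\ref{lem:cover} applies. Let $g$ be the maximal tableau, and put $g_1=F_1'g$, $g_2=F_2'g$ and $g_3=F_1'F_2'g$.

\textbf{The classes of (A1) and (A2).} Take $\lambda=(3,2,1)$. Besides $g,g_1,g_2,g_3$, the vertices are
\[
z=112/23'/3,\quad b_1=12'2/23'/3,\quad b_2=113'/23'/3,\quad h=12'3'/23'/3.
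\]
The edges not among $g,g_1,g_2,g_3$ are given by
\[
F_2g_1=F_1g_2=z,\qquad F_ig_3=F_i'z=b_i\ \ (i=1,2),\qquad F_2'b_1=F_1'b_2=h.
\]
There are two string squares and four merge cycles: shape (A1) at $g$ and at $z$, shape (A2) at $g$, and shape (A5) at $g_3$. If $E$ is the path $g_1\to g_3\to b_2\to h$, the odd ones are exactly the two of shape (A1). If $E$ is the path $g\to g_1\to g_3\to b_2$, they are exactly those of shapes (A2) and (A5).

\textbf{The classes of (A3), (A4) and (A6).} Take $\lambda=(4,3,1)$. No edge enters $U=\{g,g_1,g_2,g_3\}$ from outside, so a cycle meeting $U$ has its top in $U$. The rules of Section~\ref{sec:background} give
\[
F_1g=F_1g_1=F_1'g_1=F_2'g_2=F_2'g_3=F_1'g_3=\none,
\]
and
\[
F_1g_2=1112/223'/3,\quad F_2F_1g_2=\none,\quad F_2F_1g_3=112'2/23'3/3,\quad F_2^2F_1g_3=\none.
\]
Also $F_2g_1=1112'/223/3\ne F_1g_2$, $\;F_1'F_2g_2=1112'/23'3/3\ne F_2'F_1g_2$, and $F_1'F_2g_3=\none$. So the only merge cycles with top in $U$ are squares: shape (A1) at $g$, shape (A3) at $g$ and at $g_2$, and shape (A6) at $g_3$.

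If $E$ consists of the $2$-edges leaving $g$ and $g_2$, only the two squares of shape (A3) are odd. This treats $\{\mathrm{A3,A4^*}\}$, and the dual graph treats $\{\mathrm{A4,A3^*}\}$. If $E$ consists of the $2$-edges leaving all four vertices of $U$, only the square of shape (A6) is odd. In both cases the string squares are even.

\textbf{The class of (A7).} Take $\lambda=(4,2,1)$, and let $E$ consist of the $1$-edges leaving $g$ and $g_1$. These lie in a common string square. A merge cycle meeting $E$ must begin with one of them, and so has top $g$ or $g_1$. Both vertices have $\veh_1=0$, so by (A4) neither is the top of a square of that shape. We have $F_2g=\none$. At $g_1=1112'/22/3$ both unprimed edges are lengthening, so there is no square of shape (A5) or (A6). Finally $F_2g_1=1112/23'/3$ is $1$-upper with $\vph_1=1$. So there is no cycle of shape (A8) at $g_1$, while (A7) asserts a cycle there, which is odd. All odd merge cycles thus have shape (A7) or (A7$^*$).

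\textbf{The class of (A8).} Take $\lambda=(5,3,1)$. Let $\beta$ and $\gamma$ count the unprimed letters $3$ in the first and second rows. Neither decreases along an edge. Their sum increases by at most one along an unprimed $2$-edge, and is constant along other edges. Let $E$ be the set of edges that increase $\beta$ and start at a tableau with $\gamma=0$.

A cycle along which $\beta+\gamma$ increases by at most one is even: either neither path increases $\beta$, or each does so once and $\gamma$ is constant. This covers all squares and all cycles of shape (A7$^*$). It also covers the cycles asserted by (A7), since their edge $w\to F_2w$ removes a $2'$, hence has type 2F or 4F and creates no unprimed $3$.

On the other hand, the cycle asserted by (A8) at $g_1=11112'/222/3$ is odd. One path contains the edge $1112'2/222/3\to1112'3/222/3$ of $E$, and no other edge of $E$. The other path reaches $\gamma=1$ in its first step, and so avoids $E$.
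\end{proof}

The last two examples satisfy the hypotheses of Theorem~\ref{thm:positivity}. That theorem therefore applies to graphs that are not unions of tableau crystals.

\section{Positivity without octagons}\label{sec:positivity}

In this section $G$ satisfies the hypotheses of Theorem~\ref{thm:positivity}. We begin with $n=3$.

Lemma~\ref{lem:lower} and Lemma~\ref{lem:primed}(a,c) hold, since their proofs use no octagon. Lemma~\ref{lem:primed}(b) also holds. Indeed, a counterexample satisfies \eqref{eq:hat}, so repeated use of (A3) produces a square of that shape whose bottom has $\vph_2=0$, contrary to (A4$^*$). Conversely, if a lengthening $1'$-edge ended at a vertex with $\vph_2=0$, it would run from a $2$-lower vertex to a $2$-upper one. Hence
\begin{equation}\label{eq:iff}
\text{a $1'$-edge $v\to v'$ is shortening if and only if $\vph_2(v')=0$.}
\end{equation}
The hypotheses are self-dual, so we also have the duals of Lemmas~\ref{lem:primed}(b) and~\ref{lem:lower}:
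\begin{align}
&\text{a lengthening $2'$-edge starts at a vertex with $\veh_1=0$;}\label{eq:dualb}\\
&\text{if $t$ is $2$-upper and $\veh_1(t)\ge2$, then $f_2'e_1t$ is defined.}\label{eq:duallower}
\end{align}

\begin{lemma}\label{lem:corner}
Let $\ve_1(u)=0$, let $p=\ve_2(u)$, and let $g$ be the top of the $2$-string through $u$. Put $v_j=f_1^{j-1}f_1'u$ for $1\le j\le\vp_1(u)$.
\begin{itemize}
\item[(a)] If some vertex of the $1$-string through $u$ has $\ve_2=0$, then $\ve_1(g)=0$.
\item[(b)] If $\ve_1(g)=0$, then $\ve_2(v_j)=\max(0,p+1-j)$. Moreover, for any $v$ in the $1$-string through $u$, whether $\ve_2(v)=0$ depends only on $\wt(g)$ and on the positions of $u$ and $v$ in their strings.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts are clear for $p=0$. We take $p\ge1$ and use induction on $p$.

(a) We first observe that $\vp_2(v_1)>0$ implies $\vph_2(v_1)>0$. If $v_1$ is $1$-lower, this is Lemma~\ref{lem:primed}(c). If it is $1$-collapsed, then $\wt_2(v_1)=1$, so $\vp_2(v_1)>0$ forces it to be $2$-collapsed.

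Choose the least $j\ge0$ with $\ve_2(v_{j+1})=0$. Since $\wt_2(v_{j+1})>0$, we have $\vp_2(v_{j+1})>0$. If $j=0$, the observation and \eqref{eq:iff} give $p=0$. So $j\ge1$, $\ve_2(v_j)=1$, and $v_j\to v_{j+1}$ is shortening. Let $w_j$ be the top of the $2$-string through $v_j$.

The edge $w_j\to v_j$ is lengthening. Suppose not. Then $w_j$ is $1$-lower or $1$-collapsed, $\veh_1(w_j)>0$, and $f_1w_j$ is defined. The edge $w_j\to f_1w_j$ is lengthening, because $\ve_2(w_j)=0$. We obtain a square from (A4) if $w_j\to v_j$ is primed, and otherwise from (A3) or (A6). In this square $w_j\to f_1w_j$ is opposite the shortening edge $v_j\to v_{j+1}$, a contradiction.

We now move this edge up the $1$-string. Suppose that $2\le i\le j$ and that $w_i\to v_i$ is a lengthening edge of color $2$. By \eqref{eq:dualb} it is not primed, so $v_i$ is $2$-separated. In fact $v_i$ is $2$-upper: for $i=j$ because $\ve_2(v_j)=1$, and for $i<j$ by \eqref{eq:duallower} applied to $v_{i+1}$. If $v_{i-1}\to v_i$ were lengthening, (A5$^*$) would give a lengthening $2'$-edge $e_1'w_i\to v_{i-1}$ whose source has $\veh_1=i-1>0$, contrary to \eqref{eq:dualb}. So $v_{i-1}\to v_i$ is shortening, and (A6$^*$) gives a lengthening $2$-edge from $w_{i-1}=e_1w_i$ to $v_{i-1}$.

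We arrive at a lengthening edge $w_1\to v_1$, with $\vp_2(v_1)=\vp_2(v_{j+1})>0$. By the observation, (A1$^*$) or (A4$^*$) gives an edge of color $2$ from $\bar u=e_1'w_1$ to $u$. Now $\ve_1(\bar u)=0$ and $\ve_2(\bar u)=p-1$, and the $1$-string through $\bar u$ contains $w_j$. The induction hypothesis applies to $\bar u$.

(b) Choose an edge $\bar u\to u$ of color $2$, unprimed if $p\ge2$, and define $\bar v_j$ from $\bar u$. All edges from $g$ to $u$ are lengthening. So $g$ and $\bar u$ are $1$-separated, $\vp_1(\bar u)\ge p$, and $\bar v_1,\dots,\bar v_p$ exist and are $1$-lower. By (A1) or (A3) there is a lengthening edge $\bar v_1\to v_1$. By induction the edges $\bar v_j\to\bar v_{j+1}$ with $j<p$ are shortening, so (A6) gives lengthening edges $\bar v_j\to v_j$ for all $j\le p$. This proves the formula for $j\le p$.

It remains to show that $z=v_{p+1}$ has $\ve_2(z)=0$. Otherwise $v_p\to z$ is lengthening and $\ve_2(z)=1$. Put $w=\bar v_p$. As $\ve_2(v_p)=1$, this is the only vertex with an edge of color $2$ to $v_p$.

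Suppose that $z$ is $2$-upper. If $e_2z\to z$ is lengthening, then (A5$^*$) makes $f_1'w$ defined, which is false. If it is shortening, then (A6$^*$) places it opposite the lengthening edge $w\to v_p$. Suppose instead that $e_2'z$ is defined. If $z$ is collapsed in both colors, (A1$^*$) makes $f_1'w$ defined. If not, (A3$^*$) gives a lengthening $2'$-edge $f_1w\to z$, contrary to \eqref{eq:dualb}. This proves the formula.

Finally, every other vertex $v\neq u$ of the string is $e_1'v_j$ for some $j$. By \eqref{eq:iff}, $\ve_2(v)=0$ if and only if $\ve_2(v_j)=0$ and $\vph_2(v_j)>0$. When $\ve_2(v_j)=0$, the value of $\vph_2(v_j)$ is determined by the weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
Write $\chi(G)$ for the left side. We use induction on $n$; the case $n=1$ is trivial. Let $H$ be the set of vertices with $\ve_2=\dots=\ve_{n-1}=0$. The induction hypothesis for the colors $2,\dots,n-1$ gives
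\begin{equation}\label{eq:branch}
\chi(G)=\sum_{v\in H}2^{\ell(\wt_1(v))}x_1^{\wt_1(v)}\,Q_{(\wt_2(v),\dots,\wt_n(v))}(x_2,\dots,x_n).
\end{equation}

Given $u_1\in H$, let $u_{i+1}$ be the top of the $i$-string through $u_i$, for $1\le i<n$. We claim that $\ve_j(u_i)=0$ for all $j\ne i$. Passing from $u_i$ to $u_{i+1}$, this holds for $j=i$ by definition and for $|j-i|>1$ by hypothesis. For $j=i-1$ it follows from Lemma~\ref{lem:corner}(a), because the $(i-1)$-string through $u_i$ contains $u_{i-1}$ and $\ve_i(u_{i-1})=0$. In particular $u_n$ is maximal.

Conversely, start from a maximal vertex $u_n$. For $i=n-1,\dots,1$, choose $u_i$ in the $i$-string through $u_{i+1}$, subject to $\ve_{i+1}(u_i)=0$ when $i<n-1$. Then $\ve_j(u_i)=0$ for all $j\ne i$, using (B3) for $j=i-1$. So these choices produce each $u_1\in H$ lying below $u_n$ in the construction above, exactly once.

By (B1) and (K), the shape of the $i$-string with top $u_{i+1}$ is determined by $\wt(u_{i+1})$. By Lemma~\ref{lem:corner}(b), the allowed positions of $u_i$ in it are determined by $\wt(u_{i+2})$ and the position of $u_{i+1}$. Hence the multiset of weights of the resulting vertices $u_1$ depends only on $\lambda=\wt(u_n)$, which is a strict partition by (B1) and (K).

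The same analysis applies to $\ShST(\lambda,n)$, whose only maximal element has weight $\lambda$. So the terms of \eqref{eq:branch} belonging to $u_n$ add up to $\chi(\ShST(\lambda,n))=Q_\lambda(x_1,\dots,x_n)$. Summing over the maximal vertices completes the proof.
\end{proof}

\end{document}
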